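\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ques}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title{Growth of Counterexamples to Magnus' Conjecture\\ on One-Relator Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Magnus conjectured that a one-relator group determines its relator up to inversion and automorphisms of the free group $F_k$. The conjecture is false, although it holds for a random relator. We determine how often it fails, and why. For every $k\geq2$, the number of cyclic words of length $N$ that are counterexamples is asymptotic to $c_k\lambda_k^N$, where $c_k$ is explicit and $\lambda_k$ is the real root of $z^3-(2k-3)z^2-z-(2k-1)$. All but an exponentially small proportion of them have the form $x_i^{-1}U(x_1,\ldots,x_i^2,\ldots,x_k)$.

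We also find the exact exponential growth rate of the relators whose group has a non-trivial outer automorphism, of the cyclic words with non-trivial stabilizer in $\Out(F_k)$, and of the non-filling cyclic words.
\end{abstract}

\noindent 2020 Mathematics Subject Classification: 20F05 (Primary) 20E05, 20F06, 20P05, 05A16 (Secondary)

\tableofcontents

\section{Introduction}

Fix $k\geq2$ and write $F=F_k$ for the free group with basis $X=\{x_1,\ldots,x_k\}$. A \emph{cyclic word} $w$ is a non-trivial conjugacy class of $F$, and its length $|w|$ is the length of a cyclically reduced representative. It defines the one-relator group $G_w=\langle X\mid w\rangle$. Call two words \emph{equivalent} if an automorphism of $F$ takes one of them to the other or to its inverse. Equivalent words define isomorphic groups, and Magnus conjectured the converse (see \cite{LN25} for the history). Counterexamples were found by Zieschang \cite{Zie70} and by McCool and Pietrowski \cite{MP71}, and Brunner \cite{Bru76} found a group with infinitely many inequivalent relators. Let
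\[
M=\{w \mid G_w\cong G_v\text{ for some }v\in F\text{ not equivalent to }w\}
\]
be the set of cyclic words for which the conjecture fails. It lies in the set $M^+$ of cyclic words $w$ such that $G_w$ has more than one Nielsen class of generating $k$-tuples.

For a set $A$ of words or of cyclic words, let $A_N$ be the set of its elements of length $N$, and let
\[
\gr(A)=\limsup_{N\to\infty}|A_N|^{1/N}.
\]
Kapovich and Schupp \cite{KS05}, using the method of Arzhantseva and Ol'shanskii \cite{AO96}, proved that $\gr(M^+)<2k-1$. Thus Magnus' conjecture holds for a random relator with probability exponentially close to $1$. This underlies the isomorphism rigidity theorem of Kapovich, Schupp and Shpilrain \cite{KSS06}, recently extended to several relators by Kapovich \cite{Kap26}. These results do not determine the rate of decay, and to our knowledge neither $\gr(M)$ nor $\gr(M^+)$ was known for any $k$. We obtain an asymptotic formula.

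Let $\lambda=\lambda_k$ and $\mu=\mu_k$ be the largest real solutions of
\[
\lambda^3-(2k-3)\lambda^2-\lambda-(2k-1)=0
\qquad\text{and}\qquad
\mu^2(\mu-1)(\mu-2k+3)=4k-4 .
\]
They satisfy $2k-3<\mu<\lambda<2k-1$. For instance, $\mu_2=2$ and $\lambda_2\approx2.130$, while $\mu_3\approx3.315$ and $\lambda_3\approx3.650$.

\begin{thm}\label{thm:count}
For every $k\geq2$ and $\varepsilon>0$,
\[
|M_N|=c_k\lambda^N+O\big((\mu+\varepsilon)^N\big),
\qquad\text{where}\quad
c_k=\frac{4k(k-1)}{3\lambda^2-(4k-6)\lambda-1}.
\]
The same formula holds for $|M^+_N|$.
\end{thm}

In particular, a random cyclically reduced word of length $N$ is a counterexample with probability $(1+o(1))\,c_kN\big(\tfrac{\lambda}{2k-1}\big)^N$.

\begin{rem}
One passes from cyclic words to elements of $F$ by summing over conjugators, as Puder and Wu do for primitive elements \cite[Prop.~3.1]{PW14}. Since $\lambda^2>2k-1$, the number of counterexamples among the reduced words of length $N$ is $(1+o(1))\frac{\lambda^2-1}{\lambda^2-2k+1}\,c_kN\lambda^N$.
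\end{rem}

Theorem \ref{thm:count} comes from a description of the typical counterexample. If the cyclic word $w$ is not a power of $x_i$, an \emph{$x_i$-syllable} of $w$ is a maximal subword of the form $x_i^n$ with $n\neq0$. It is \emph{odd} or \emph{even} according to the parity of $n$. Put
\[
L^{(i)}=\{w\mid w\text{ is not a power of }x_i\text{ and has exactly one odd }x_i\text{-syllable}\},
\qquad L=\bigcup_{i=1}^kL^{(i)} .
\]
A word in $L^{(1)}$ can be written as $w=x_1^{-1}U(x_1^2,x_2,\ldots,x_k)$. Then $x_1^2,x_2,\ldots,x_k$ generate $G_w$, and in these generators the group has the single relator
\begin{equation}\label{eq:star}
w^*=x_1^{-1}U(x_1,x_2,\ldots,x_k)^2 .
\end{equation}
We define $w^*$ in the same way for $w\in L^{(i)}$. Tietze transformations of this kind are a classical source of counterexamples. The next theorem says that this one accounts for almost all of them.

\begin{thm}\label{thm:structure}
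For every $k\geq2$ there is a set $E$ of cyclic words with $\gr(E)\leq\mu$ such that the following holds for all $w\notin E$.
\begin{enumerate}
\item If $w\notin L$, then $G_w$ has exactly one Nielsen class of generating $k$-tuples, and every $v\in F$ with $G_v\cong G_w$ is equivalent to $w$.
\item If $w\in L$, then $G_w$ has exactly two such classes, and every $v\in F$ with $G_v\cong G_w$ is equivalent to exactly one of $w$ and $w^*$.
\end{enumerate}
The bound $\mu$ is optimal: $\gr(M\setminus L)=\mu$.
\end{thm}

It is also shown in \cite{KSS06} that, with probability exponentially close to $1$, a random cyclic word $w$ has trivial stabilizer in $\Out(F)$ and $\Out(G_w)$ is trivial. Solie \cite{Sol12} deduced that $w$ is then \emph{filling} in the sense of Kapovich and Lustig \cite{KL10}: it has positive translation length in every very small $F$-tree. We find the exact rates in these theorems too. They coincide, and they are smaller than the rate in Theorem \ref{thm:count}.

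\begin{thm}\label{thm:out}
For every $k\geq2$, each of the following conditions defines a set of cyclic words $w$ whose growth rate is exactly $\mu$:
\begin{enumerate}
\item $\Out(G_w)$ is non-trivial;
\item $\Out(G_w)$ is infinite;
\item the stabilizer of $w$ in $\Out(F)$ is non-trivial;
\item $w$ is not filling.
\end{enumerate}
\end{thm}

As in \cite{AO96,KS05}, we represent a generating tuple by a labelled graph and simplify the graph using the relator. Those papers minimize the number of edges and assume a strong metric small cancellation condition. That assumption discards far more than $\lambda^N$ words. We use only the non-metric condition $C(7)$, and we minimize the number of paths of a special kind, labelled by what we call bricks, that are needed to cover the graph.

Section \ref{sec:graphs} defines bricks and the set $E$ and states two counting propositions. Section \ref{sec:proofs} derives the three theorems from them; Theorem \ref{thm:out} also uses known results on $\mathbb R$-trees. The two propositions are proved in Section \ref{sec:rare}, and Section \ref{sec:open} lists some remaining problems.

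\section{Labelled Graphs and Bricks}\label{sec:graphs}

We use the language of Stallings \cite{Sta83}. Graphs are finite. In a labelled graph each oriented edge carries a letter of $X^{\pm1}$, and the opposite edge carries the inverse letter. A word is \emph{read} in a graph if it labels a path. A path is \emph{reduced} if it does not backtrack, which is automatic when its label is reduced. A labelled graph is \emph{folded} if distinct edges leaving a vertex have distinct labels. The \emph{rank} of a connected graph is the rank of its fundamental group, and its \emph{core} is what remains after leaves are deleted repeatedly. A \emph{branch vertex} has degree at least $3$. An \emph{arc} is a non-trivial path with no repeated edge whose interior vertices have degree $2$.

Three subgroups of $F$ and their core graphs play a role.
\begin{itemize}
\item The graph of $F$ is the rose $R$, with one vertex and $k$ loops.
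\item Let $H_i=\langle x_1,\ldots,x_i^2,\ldots,x_k\rangle$. Its graph $\Theta_i$ has a vertex $o$ with a loop $x_j$ for each $j\neq i$, and a cycle labelled $x_i^2$ through $o$ and a second vertex $o'$.
\item Let $y=x_1x_2x_1^{-1}$ and $V=\langle y,x_2,\ldots,x_k\rangle$. Its graph has loops $x_2,\ldots,x_k$ at the base vertex, and an edge $x_1$ leading to a second vertex with a loop $x_2$.
\end{itemize}

Call a connected graph \emph{thin} if its rank is at most $k$ and its core, with the labels forgotten, is isomorphic neither to $R$ nor to $\Theta_1$. A connected subgraph of a thin graph is thin. A folded labelling of the underlying graph of $\Theta_1$ spends $k-1$ letters on the loops, so the remaining cycle reads the square of the last letter. Hence
\begin{equation}\label{eq:tri}
\text{a connected folded graph of rank at most $k$ without leaves is thin, or $R$, or some $\Theta_i$.}
\end{equation}
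For vertices $a,b$ of a graph $\Gamma$, let $P^\Gamma_{a,b}(t)$ be the sum of $t^{|p|}$ over all reduced paths $p$ from $a$ to $b$. Put $\rho=\max\{2k-3,\sqrt{2k-1}\}$.

\begin{prop}\label{prop:thin}
We have $\rho<\mu<\lambda$ and $\gr(V)=\mu$. For each $0<t<1/\mu$, the numbers $P^\Gamma_{a,b}(t)$ are bounded uniformly over all thin graphs $\Gamma$ and all vertices $a,b$.
\end{prop}

The number $\lambda$ is the growth rate of $H_i$. For $k=2$, Thom \cite{Tho26} showed that it is the largest growth rate of a proper subgroup of rank two.

Now let $w$ be a cyclic word, viewed as a labelled cycle. A \emph{piece} is a non-empty word of length at most $|w|$ that labels two different reduced paths in this cycle, where paths may run in either direction. A non-empty word is \emph{tame} if it is a subword of a power of a cyclically reduced primitive element of $F$. A \emph{brick} for $w$ is a piece or a tame word. Inverses and non-empty subwords of bricks are bricks, and non-trivial powers of letters are bricks. A \emph{product} of bricks always means a concatenation without cancellation. Note that a word covered by $n$ subwords that are bricks is a product of at most $n$ bricks.

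For a labelled graph $\Gamma$, define
\[
\kappa_w(\Gamma)=\text{the least number of paths labelled by bricks that together cover all edges of }\Gamma .
\]
The lengths of these paths are unrestricted. Folding two edges does not increase $\kappa_w$, since we may take the images of the covering paths. Deleting a leaf does not increase it either, since a reduced path can use the deleted edge only as its first or last edge.

Set $B=18k$. A cyclic word $w$ is \emph{exceptional} if there is a thin labelled graph $\Gamma$ with $\kappa_w(\Gamma)\leq B$ such that $w$ is a concatenation of at most $B$ \emph{blocks}, each of which is a brick or is read in $\Gamma$. Let $E$ be the set of exceptional cyclic words, and let $E^0\subseteq E$ be the set of those that are products of at most $B$ bricks.

\begin{prop}\label{prop:rare}
$\gr(E)\leq\mu$ and $\gr(E^0)\leq\rho$.
\end{prop}

Informally, a piece occurs twice and so costs $\sqrt{2k-1}$ per letter, a tame word costs $2k-3$ per letter, and a path in a known thin graph costs $\mu$ per letter. The bound on $\kappa_w(\Gamma)$ ensures that the graph itself costs almost nothing. The proofs of both propositions, in Section \ref{sec:rare}, are independent of Section \ref{sec:proofs}.

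\section{Proofs of the Theorems}\label{sec:proofs}

\subsection{Words with one odd syllable}

\begin{lem}\label{lem:L}
If $i\neq j$ then $L^{(i)}\cap L^{(j)}\subseteq E$. Moreover, $|L_N|=c_k\lambda^N+O((\mu+\varepsilon)^N)$ for every $\varepsilon>0$.
\end{lem}

\begin{proof}
Let $w\in L^{(i)}\cap L^{(j)}$. Its odd $x_i$-syllable and its odd $x_j$-syllable are bricks. Removing them leaves at most two subwords, which are read in the wedge of cycles labelled $x_i^2$, $x_j^2$ and $x_l$ for $l\neq i,j$. This graph is thin and has $\kappa_w\leq k$, so $w\in E$.

The generating functions of the odd powers of $x_i$, of the non-trivial even powers, and of the non-empty reduced words in the other letters are
\[
A_1=\frac{2t}{1-t^2},\qquad A_2=\frac{2t^2}{1-t^2},\qquad W=\frac{(2k-2)t}{1-(2k-3)t}.
\]
Reading a word of $L^{(i)}$ from the start of its odd syllable gives
\[
\sum_N|L^{(i)}_N|\,t^N=\frac{A_1W}{1-A_2W}=\frac{4(k-1)t^2}{1-(2k-3)t-t^2-(2k-1)t^3}.
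\]
The polynomial $f(z)=z^3-(2k-3)z^2-z-(2k-1)$ changes sign on $(2k-3,2k-1)$. If $z_0$ is a root in this interval, then $f=(z-z_0)(z^2+\alpha z+\beta)$ with $\alpha=z_0-(2k-3)\in(0,2)$ and $\beta=(2k-1)/z_0>1$. So the other two roots are non-real, $z_0=\lambda$, and their modulus is $\sqrt\beta<\sqrt{2k-1}<\mu$. By partial fractions,
\[
|L^{(i)}_N|=4(k-1)\sum_{f(z)=0}\frac{z^N}{f'(z)}=\frac{c_k}{k}\lambda^N+O(\mu^N).
\]
Sum over $i$, and bound the overlaps by Proposition \ref{prop:rare}.
\end{proof}

Theorem \ref{thm:structure} says that $M$, $M^+$ and $L$ agree outside $E$. It therefore implies Theorem \ref{thm:count}.

\subsection{Tools}

Let $\pi\colon F\to G_w$ be the quotient map. We identify generating $k$-tuples with epimorphisms $F\to G_w$. Two of them are \emph{Nielsen equivalent} if they differ by an automorphism of $F$.

\begin{thm}[Magnus \cite{Mag30}]\label{thm:magnus}
If $u,v\in F$ have the same normal closure, then $u$ is conjugate to $v^{\pm1}$.
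\end{thm}

An isomorphism $G_v\cong G_w$ gives an epimorphism $F\to G_w$ whose kernel is the normal closure of $v$. By Theorem \ref{thm:magnus}, the Nielsen class of this epimorphism determines $v$ up to equivalence. In particular $M\subseteq M^+$.

If $w\notin E$, then $w$ is not a product of fewer than seven pieces. So it is not a proper power, and it satisfies $C(7)$. The \emph{area} of a word that is trivial in $G_w$ is the least number of faces in a van Kampen diagram for it. Free reduction does not change the area. We need Greendlinger's lemma in the following form.

\begin{thm}[{\cite[Ch.~V.4]{LS77}, \cite[Thm~9.4]{MW02}}]\label{thm:green}
Let $w\notin E$, and let $z$ be a non-empty reduced word that is trivial in $G_w$. Then $z$ is a concatenation $z_1uz_2$, where $uv$ is a cyclic permutation of $w^{\pm1}$ for some product $v$ of at most three pieces (possibly none), and $z_1v^{-1}z_2$ has smaller area than $z$.
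\end{thm}

Indeed, a minimal diagram for $z$ is either a single face or has at least two spurs or shells, where a shell is a face whose boundary consists of a subpath of the boundary of the diagram and at most three pieces. Since $z$ is reduced, a spur can occur only at the base point. So some shell does not have the base point in the interior of its outer path, and we remove that shell.

\begin{lem}\label{lem:read}
Let $w\notin E$, and let $\Gamma\neq R$ be a connected folded graph such that the closed paths at some vertex represent all elements of $G_w$. Then a cyclic permutation of $w$ has the form $uv$, where $u$ and $v$ are non-empty, $u$ is read in $\Gamma$, and $v$ is a product of at most four bricks.
\end{lem}

\begin{proof}
Let $K\leq F$ be the group of labels of these closed paths. As $\Gamma\neq R$, some $x\in X$ is not in $K$. Choose $g\in K$ with $\pi(g)=\pi(x)$, and let $z$ be the reduced form of $x^{-1}g$. Then $z$ is non-empty, and deleting its first letter leaves a subword of $g$. Apply Theorem \ref{thm:green} and move the first letter of $u$ to the end of $v$. Now $u$ is read in $\Gamma$, and it is non-empty because $w\notin E$. If $uv$ is a cyclic permutation of $w^{-1}$, invert $u$ and $v$.
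\end{proof}

The next lemma will show that certain words are inequivalent. Its proof uses Culler's method for quadratic equations \cite{Cul81}.

\begin{lem}\label{lem:surface}
Suppose that a cyclic word $w$ is equivalent to $pq^2$ or to $pp'$, where $p,p'$ are primitive and $q\in F$. Then $w$ is a product of at most six bricks.
\end{lem}

\begin{proof}
Both forms are preserved by automorphisms, so we may assume that $w$ itself is the class of $pq^2$ or $pp'$. Let $\Sigma$ be a projective plane with two holes in the first case, and a sphere with three holes in the second. There is a map $\Sigma\to R$ that is an immersion on $\partial\Sigma$, such that one boundary circle spells $w$ and the others spell primitive cyclic words. Make it transverse to the midpoints of the edges of $R$. The preimage of the midpoints contains a system of disjoint proper arcs, with exactly one endpoint in each boundary letter.

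None of these arcs cuts off a disc, since a non-constant immersed path in $R$ is not null-homotopic. As $\chi(\Sigma)=-1$, they fall into at most three classes of parallel arcs. Each class forms a band joining two disjoint intervals of boundary letters. The arcs map to points, and immersed paths in $R$ that are homotopic relative to their endpoints coincide. Hence the two intervals spell the same word, up to inversion. This cuts $w$ into at most six intervals. Each is a piece if its partner lies on $w$, and is tame otherwise.
\end{proof}

\subsection{Generating tuples}

Let $\theta_i\colon F\to G_w$ be the homomorphism with $\theta_i(x_i)=\pi(x_i^2)$ and $\theta_i(x_j)=\pi(x_j)$ for $j\neq i$.

\begin{prop}\label{prop:nielsen}
If $w\notin E$, then every epimorphism $\theta\colon F\to G_w$ is Nielsen equivalent to $\pi$ or to some $\theta_i$.
\end{prop}

\begin{proof}
Say that a connected labelled graph $\Gamma$ \emph{represents} $\theta$ if there is an epimorphism $F\to\pi_1(\Gamma)$ whose composition with the label map $\pi_1(\Gamma)\to G_w$ equals $\theta$, up to an inner automorphism of $G_w$. This does not depend on the base point. A suitable wedge of $k$ cycles represents $\theta$. Choose a representing graph $\Gamma$ with $\kappa_w(\Gamma)$ minimal and, subject to this, with the fewest edges. Folds and deletions of leaves preserve the property of representing $\theta$, so $\Gamma$ is folded and has no leaves. Its rank is at most $k$.

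If $\Gamma$ is $R$ or $\Theta_i$, then the epimorphism $F\to\pi_1(\Gamma)$ is an isomorphism, since $F$ is Hopfian. Inner automorphisms of $G_w$ lift along $\theta$, so $\theta$ is Nielsen equivalent to $\pi$ or $\theta_i$, respectively. By \eqref{eq:tri} it remains to exclude the case that $\Gamma$ is thin.

In that case take $u,v$ from Lemma \ref{lem:read}, and let $p$ be a path in $\Gamma$ labelled $u$. There are at most $2k-2$ branch vertices. Together with the endpoints of $p$ they cut $\Gamma$ into at most $3k-1$ arcs, and $p$ is a concatenation of such arcs. We claim that the label of each arc $\alpha$ used by $p$ is a product of at most six bricks.

If $p$ uses $\alpha$ more than once, in either direction, then the label of $\alpha$ is a piece. So suppose that $p=p_1\alpha p_2$, where $p_1,p_2$ avoid the edges of $\alpha$, and that the label of $\alpha$ is not a product of at most six bricks. Attach a new arc $\beta$ labelled $v$ from the end of $p$ to its start, and delete the interior of $\alpha$. Call the result $\Gamma'$.

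Define $r\colon\Gamma\to\Gamma'$ to be the identity outside $\alpha$ and to send $\alpha$ to $p_1^{-1}\beta^{-1}p_2^{-1}$. Since $uv=1$ in $G_w$, the map $r$ preserves the values of closed paths in $G_w$. The path $r(p)$ is homotopic to $\beta^{-1}$, so $\Gamma'$ is connected and $r$ is surjective on fundamental groups. Thus $\Gamma'$ represents $\theta$.

Take a cover of $\Gamma$ by $\kappa_w(\Gamma)$ paths labelled by bricks. None of them runs through all of $\alpha$. A covering path that is not a subpath of $\alpha^{\pm1}$ can therefore meet $\alpha$ only at its own two ends. Inside $\alpha$, all such paths together cover only an initial and a terminal segment, each empty or labelled by a brick. Covering $\alpha$ takes at least seven bricks, so at least five of the covering paths are subpaths of $\alpha^{\pm1}$. Discard these, shorten the others, and cover $\beta$ by at most four new paths. This gives $\kappa_w(\Gamma')<\kappa_w(\Gamma)$, and the contradiction proves the claim.

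The image of $p$ is now a thin graph with $\kappa_w\leq6(3k-1)\leq B$ in which $u$ is read. So $w\in E$, contrary to the hypothesis.
\end{proof}

\begin{prop}\label{prop:parity}
If $w\notin E$ and $\theta_i$ is surjective, then $w\in L^{(i)}$.
\end{prop}

\begin{proof}
Write $x=x_i$ and $\Theta=\Theta_i$, and call the letters other than $x^{\pm1}$ \emph{ordinary}. The word $w$ is not a power of $x$, since such powers are tame. The exponent sum of $x$ in $w$ is odd, for otherwise it would define an epimorphism $G_w\to\mathbb Z/2$ vanishing on the image of $\theta_i$. So if $w\notin L^{(i)}$, then $w$ has at least three odd $x$-syllables. Assume this is the case.

\smallskip
\noindent\textbf{Step 1: a graph in which $w$ closes up.}
Apply Lemma \ref{lem:read} to $\Theta$ to obtain $u$ and $v$. The word $u$ contains an ordinary letter, or else $w$ would be a product of at most five bricks. Let $\sigma_1$ and $\sigma_2$ be the nearest odd $x$-syllables of $w$ to the left and to the right of this letter. Write $w$ cyclically as
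\[
w=gs,\qquad g=\sigma_1g_0\sigma_2 ,
\]
where $g_0$ contains the chosen letter. Both $g_0$ and $s$ begin and end with ordinary letters, and all $x$-syllables in $g_0$ are even. The word $s$ contains an odd $x$-syllable, so $|s|\geq3$. An odd power of $x$ between two ordinary letters cannot be read in $\Theta$. Hence $u$ lies within $g$, and $s$ lies within $v$. Thus $s$ is a product of at most four bricks.

Write $s=cs_0c^{-1}$ with $s_0$ cyclically reduced. Let $\Lambda$ be a path labelled $c$ followed by a cycle labelled $s_0$, and obtain $\Delta$ by attaching the initial vertex of $\Lambda$ to $\Theta$ at $o'$. The graph $\Delta$ is folded, because the first and last letters of $s$ are ordinary. The word $g$ labels a closed path at $o'$ in $\Theta$. So $w$ labels a closed path $\gamma$ in $\Delta$, which reads $g$ in $\Theta$ and $s$ in $\Lambda$.

Let $\Delta_0\subset\Delta$ be the union of $\Lambda$ and the cycle labelled $x^2$. It has rank two, no leaves, and at least three vertices, so it is thin. Also $\kappa_w(\Delta_0)\leq5$.

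\smallskip
\noindent\textbf{Step 2: a second reading of most of $w$.}
Since $\pi(x)\in\pi(H_i)$, some path in $\Delta$ from $o'$ to $o$ has a label that is trivial in $G_w$. Choose a reduced such path whose label $z$ has least area. The word $z$ is reduced and non-empty. Theorem \ref{thm:green} gives $z=z_1u_1z_2$ and a product $v_1$ of at most three pieces such that $u_1v_1$ is a cyclic permutation of $w^{\pm1}$. Let $q$ be the subpath labelled $u_1$ of the chosen path, and let $q'$ be the subpath of $\gamma^{\pm1}$ corresponding to $u_1$.

If $q=q'$, then $v_1^{-1}$ labels a path with the same endpoints as $q$. Substituting it for $q$ and reducing contradicts the minimality of the area. So $q\neq q'$. As $\Delta$ is folded, the $n$-th oriented edges of $q$ and $q'$ are then different for every $n$.

Consider a letter of $w$ that belongs to both intervals $u_1$ and $g$. The path $q'$ reads it in $\Theta$, where an ordinary letter can be read only on one loop at $o$. So $q$ does not read it on a loop at $o$, and therefore reads it in $\Delta_0$. The intersection of $u_1$ with $g$ thus consists of at most two subwords, each read in $\Delta_0$. The rest of $w$ consists of $v_1$ and at most two subwords of $s$. This is a decomposition into at most $2+3+8$ blocks, so $w\in E$, a contradiction.
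\end{proof}

\subsection{Proof of Theorem \ref{thm:structure}}\label{sub:structure}

Let $w\notin E$. If $w\notin L$, then Propositions \ref{prop:nielsen} and \ref{prop:parity} leave only the Nielsen class of $\pi$. Together with Theorem \ref{thm:magnus} this gives (1).

If $w\in L$, then by Lemma \ref{lem:L} it lies in exactly one $L^{(i)}$, say in $L^{(1)}$. The only possible Nielsen classes are those of $\pi$ and $\theta_1$. Writing $w=x_1^{-1}U(x_1^2,x_2,\ldots,x_k)$, we have
\begin{align*}
G_w&=\langle a,x_1,\ldots,x_k\mid a=x_1^2,\ x_1=U(a,x_2,\ldots,x_k)\rangle\\
&=\langle a,x_2,\ldots,x_k\mid a=U(a,x_2,\ldots,x_k)^2\rangle .
\end{align*}
So $\theta_1$ is surjective, and its kernel is the normal closure of the word $w^*$ of \eqref{eq:star}. By Lemma \ref{lem:surface}, $w$ is not equivalent to $w^*$. By Theorem \ref{thm:magnus} the two Nielsen classes are distinct, and (2) follows.

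We have shown that $M\setminus L\subseteq E$, and it remains to prove $\gr(M\setminus L)\geq\mu$. Let $D$ be the set of reduced words in $V$ whose first and last letters are $x_2$. For every $1\neq u\in V$ there are $a,b\in\{1,y\}$ such that $x_2aubx_2$ is reduced as written. Hence
\begin{equation}\label{eq:D}
\gr(D)=\gr(V)=\mu .
\end{equation}
For $u\in D$ consider the cyclically reduced word
\[
w=x_1^{-1}\,(x_2\cdots x_k\,y)^2\,u .
\]
Every generator has at least two odd syllables in $w$, so $w\notin L$. By \eqref{eq:D} these cyclic words have growth rate $\mu$. Each has the form $x_1^{-1}U(y,x_2,\ldots,x_k)$. Adding $y$ as a generator, eliminating $x_1$, and renaming $y$ as $x_1$, we find that $G_w\cong G_v$ for
\[
v=x_1^{-1}\cdot Ux_2U^{-1},\qquad U=U(x_1,\ldots,x_k).
\]
This is a product of two primitive elements. By Lemma \ref{lem:surface}, either $w\in M$ or $w\in E^0$. Since $\gr(E^0)<\mu$, we get $\gr(M\setminus L)\geq\mu$. This proves Theorem \ref{thm:structure}, and with it Theorem \ref{thm:count}. \qed

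\subsection{Words with symmetries}

Let $A$ be the set of cyclic words $w$ such that $\varphi(w)=w^{\pm1}$ for some $1\neq\varphi\in\Out(F)$. The main step towards Theorem \ref{thm:out} is the following.

\begin{prop}\label{prop:sym}
$\gr(A)\leq\mu$.
\end{prop}

We first recall the facts we need. A \emph{very small tree} is an $\mathbb R$-tree $T$ with a minimal isometric $F$-action and no global fixed point, in which tripod stabilizers are trivial and arc stabilizers are trivial or maximal cyclic. Write $\|g\|_T$ for translation length. The \emph{dual lamination} of $T$ is
\[
\mathcal L(T)=\bigcap_{\delta>0}\overline{\{(g^{-\infty},g^{\infty})\mid g\neq1,\ \|g\|_T<\delta\}},
\]
with closures taken in the space of pairs of distinct points of $\partial F$.

Let $\Omega$ be the shift space of bi-infinite reduced words. The \emph{past} and the \emph{future} of $\omega\in\Omega$ are the points $\omega^-=\omega_{-1}^{-1}\omega_{-2}^{-1}\cdots$ and $\omega^+=\omega_0\omega_1\cdots$ of $\partial F$. The set $\Omega_T=\{\omega\mid(\omega^-,\omega^+)\in\mathcal L(T)\}$ is closed and shift-invariant. By a \emph{measure} we mean a shift-invariant probability measure on $\Omega$. A cyclic word $w$ gives the measure $\nu_w$ on its periodic orbit. Let $\mathsf H_m(\nu)$ be the Shannon entropy of the distribution of $\omega_0\cdots\omega_{m-1}$ under $\nu$. It is subadditive in $m$, and $h(\nu)=\inf_m\mathsf H_m(\nu)/m$ is the entropy of $\nu$.

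\begin{enumerate}
\item[(T1)] If $\varphi_n\in\Out(F)$ are pairwise distinct, then along a subsequence there are numbers $b_n\to\infty$ and a very small tree $T$ with $|\varphi_n(g)|/b_n\to\|g\|_T$ for every cyclic word $g$ \cite{CM87,CL95}.

\item[(T2)] Suppose that the length functions of very small trees $T_n$ converge to that of a very small tree $T$, that $\nu_{w_n}\to\nu$ weakly, and that $\|w_n\|_{T_n}/|w_n|\to0$. Then $\nu(\Omega_T)=1$. This combines two theorems of Kapovich and Lustig, applied to the geodesic current defined by $\nu$: the intersection form between trees and currents is continuous \cite{KL09}, and it vanishes exactly when the current is supported in the dual lamination \cite{KL10}.

\item[(T3)] Point stabilizers in a very small tree have rank at most $k$ \cite{GL95}.

\item[(T4)] If a very small tree $T$ does not have dense orbits, then there is a simplicial very small tree $T'$ with $\|\cdot\|_{T'}\leq\|\cdot\|_T$. It is obtained by collapsing the vertex trees in Levitt's decomposition of $T$ \cite{Lev94}.

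\item[(T5)] If a very small tree $T$ has dense orbits, then there is an equivariant map $Q$ from $\partial F$ to the union of the completion of $T$ and $\partial T$, such that $Q(\xi)=Q(\xi')$ whenever $(\xi,\xi')\in\mathcal L(T)$ \cite{CHL08}. Points of this union outside $T$ have trivial or cyclic stabilizer. By the finiteness of the $Q$-index \cite{CH14}, each fiber $Q^{-1}(P)$ is contained in the union of $\partial\Stab(P)$ and finitely many $\Stab(P)$-orbits.
\end{enumerate}

\begin{lem}\label{lem:entropy}
If $T$ is a very small tree and $\nu(\Omega_T)=1$, then $h(\nu)\leq\log\mu$.
\end{lem}

\begin{proof}
A point stabilizer $K$ in a very small tree is closed under taking roots. Indeed, if $g^n\neq1$ fixes $P$, then $g$ fixes some point $P'$. If $P'\neq P$, the stabilizer of $[P,P']$ is a maximal cyclic group containing $g^n$, so it contains $g$. Thus $K$ is not conjugate to any $H_i$. Also $K\neq F$. By (T3) and \eqref{eq:tri}, the core graph of a non-trivial point stabilizer is thin.

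Let $Z\subseteq\partial F$ be the set of infinite reduced words having a tail that is read in some thin graph. We claim that for each $\xi$, all but countably many of the points $\xi'$ with $(\xi,\xi')\in\mathcal L(T)$ lie in $Z$. If $T$ has dense orbits, this follows from (T5). Otherwise $\Omega_T\subseteq\Omega_{T'}$, with $T'$ as in (T4). An element with sufficiently small translation length in $T'$ fixes a vertex, and there are finitely many orbits of vertices. So every word of $\Omega_{T'}$ is read in one of finitely many thin graphs, and the claim holds again.

By ergodic decomposition we may assume that $\nu$ is ergodic. Suppose first that $\omega^+\in Z$ with positive probability. There are only countably many thin labelled graphs, so one of them, $\Gamma$, reads a tail of $\omega^+$ with positive probability. Almost surely, every finite word of positive measure occurs in every tail. All such words are therefore read in $\Gamma$, and $h(\nu)\leq\log\mu$ by Proposition \ref{prop:thin}.

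Otherwise, the claim shows that the conditional distribution of $\omega^+$ given $\omega^-$ is almost surely carried by a countable set. Then, for almost every $\omega$, the sequence
\[
-\log\nu(\omega_0\cdots\omega_{n-1}\mid\omega^-)
\]
is bounded. By the chain rule, its $n$-th term is the $n$-th Birkhoff sum of the function $-\log\nu(\omega_0\mid\omega^-)$, whose integral is $h(\nu)$. The ergodic theorem gives $h(\nu)=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sym}]
Fix $\eta>\log\mu$. We show that $\gr(A)\leq e^\eta$.

\smallskip
\noindent\textbf{Step 1: words of high entropy.}
We claim that there are an integer $m$ and a finite set $\Phi\subset\Out(F)$ such that
\begin{equation}\label{eq:Phi}
\mathsf H_m(\nu_w)\geq m\eta\quad\text{and}\quad|\varphi(w)|\leq|w|\qquad\text{imply}\qquad\varphi\in\Phi .
\end{equation}
This is a compactness argument of the kind used for filling currents in \cite{KL10,Kap26}. If the claim fails, there are cyclic words $w_n$ and pairwise distinct $\varphi_n$ with $\mathsf H_{n!}(\nu_{w_n})\geq n!\,\eta$ and $|\varphi_n(w_n)|\leq|w_n|$. By subadditivity, $\mathsf H_m(\nu_{w_n})\geq m\eta$ for all $m\leq n$. Pass to a subsequence along which $\nu_{w_n}\to\nu$ and (T1) holds. Then $h(\nu)\geq\eta$. On the other hand, let $T_n$ be the Cayley tree twisted by $\varphi_n$ and scaled by $1/b_n$. We have $\|w_n\|_{T_n}/|w_n|\leq1/b_n$, so $\nu(\Omega_T)=1$ by (T2). This contradicts Lemma \ref{lem:entropy}.

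\smallskip
\noindent\textbf{Step 2: words of low entropy.}
We count the cyclic words of length $N$ with $\mathsf H_m(\nu_w)<m\eta$. There are polynomially many possibilities for the distribution $\mathbf p$ of the subwords of length $m$. The average of $-\log\mathbf p$ over the $N$ cyclic subwords of length $m$ is $\mathsf H_m(\nu_w)$. Averaging over starting points, we find a cyclic permutation of $w$ beginning with $\lfloor N/m\rfloor$ consecutive subwords of length $m$ whose $\mathbf p$-values have product at least $e^{-\eta N}$. Given $\mathbf p$, there are at most $e^{\eta N}$ such sequences of subwords. So these cyclic words have growth rate at most $e^\eta$.

\smallskip
\noindent\textbf{Step 3: symmetries of finite order.}
Proper powers have growth rate $\sqrt{2k-1}$. It remains to count the $w\in A$ that are not proper powers and have $\mathsf H_m(\nu_w)\geq m\eta$. By \eqref{eq:Phi}, the stabilizer of the pair $\{w,w^{-1}\}$ lies in $\Phi$. It therefore contains an element $\varphi\in\Phi$ of prime order $d$, which we may regard as fixed.

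By \cite{Cul84}, $\varphi$ is induced by an automorphism $s$ of order $d$ of a connected graph $Y$ without leaves, with a homotopy equivalence $f\colon Y\to R$. We may assume that $s$ inverts no edge and that $f$ sends edges to edge paths. Let $\gamma$ be the immersed circuit in $Y$ representing $w$. Since $w$ is not a proper power and is not conjugate to its inverse, there is a unique symmetry $\tau$ of the domain circle with $s\gamma=\gamma\tau$. It satisfies $\tau^d=1$.

If $\tau=1$, then $\gamma$ lies in a component of the fixed subgraph of $s$. Such a component has rank at most $k-1$. So $w$ is read in one of finitely many thin graphs, and these words have growth rate at most $\mu$.

Otherwise $\tau$ is a rotation or a reflection of order $d$. Then $\gamma$ is a concatenation of $d\geq2$ paths, each of which determines $\gamma$. By bounded cancellation for $f$ \cite{Coo87}, the reduced $f$-images of these paths have total length at most $|w|+C$, where $C$ depends only on $f$ and $d$. One of the images has length at most $(|w|+C)/2$. A reduced path in $Y$ is determined by its endpoints and its reduced image, so these words have growth rate at most $\sqrt{2k-1}$.
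\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:out}]
The words in (3) lie in $A$. So do the words in (4), because a non-filling element has non-cyclic stabilizer in $\Aut(F)$ \cite{Sol12}, while its stabilizer among inner automorphisms is cyclic.

Let $w\notin E\cup A$ and $\psi\in\Aut(G_w)$. The epimorphism $\psi\pi$ has the same kernel as $\pi$. By Section \ref{sub:structure}, an epimorphism outside the Nielsen class of $\pi$ has as its kernel the normal closure of a word not equivalent to $w$. Theorem \ref{thm:magnus} therefore gives $\psi\pi=\pi\varphi$ for some $\varphi\in\Aut(F)$, and also shows that $\varphi$ sends the cyclic word $w$ to $w^{\pm1}$. Since $w\notin A$, the automorphism $\varphi$ is inner, and hence so is $\psi$. Thus the words in (1) and (2) lie in $E\cup A$, and all four growth rates are at most $\mu$.

For the lower bound, take $u,u'\in D_n$ with the same image in $\mathbb Z^k$. By the Cauchy--Schwarz inequality there are at least $|D_n|^2/(2n+1)^k$ such pairs. The words
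\[
w=u\,y\,u'^{-1}y^{-1}
\]
are cyclically reduced, have length $2n+6$, and lie in $V\cap[F,F]$. By \eqref{eq:D} their conjugacy classes have growth rate at least $\mu$. The automorphism $x_1\mapsto x_1x_2$, fixing the other generators, fixes $V$ pointwise. So it fixes $w$, and it induces an automorphism of $G_w$ that has infinite order on $G_w^{\mathrm{ab}}=\mathbb Z^k$. Hence $w$ satisfies (1), (2) and (3). Finally, $F$ is the HNN extension of $V$ whose stable letter $x_1$ conjugates $x_2$ to $y$. Its Bass--Serre tree is very small and $w$ fixes a vertex, so $w$ satisfies (4).
\end{proof}

\section{Exceptional Words are Rare}\label{sec:rare}

We count paths in thin graphs, then tame words, and then combine the two counts with an estimate for pieces.

\subsection{Proof of Proposition \ref{prop:thin}}

The function $z^2(z-1)(z-2k+3)$ increases from $0$ on $[2k-3,\infty)$. So $\mu$ is the only solution of its equation in that range, $\mu>2k-3$, and $\mu_2=2$. It follows that $\mu>\rho$ and $1/\mu\leq1/2$.

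Consider a wedge of graphs at a vertex $o$. Let $S_j(t)$ be the series $P_{o,o}$ of the $j$-th factor, and call $\phi_j=1-1/S_j$ the \emph{weight} of that factor. A reduced closed path at $o$ is uniquely a product of non-trivial reduced closed paths in the factors, with consecutive ones in different factors. The usual formula for the growth series of a free product therefore gives
\[
P_{o,o}(t)=\Big(1-\sum_j\phi_j(t)\Big)^{-1}.
\]
We need three kinds of factors.
\[
\begin{array}{l|c|c}
\text{factor}&S(t)&\text{weight}\\ \hline
\text{a cycle of length }n\rule{0pt}{16pt}&\dfrac{1+t^n}{1-t^n}&\ell_n=\dfrac{2t^n}{1+t^n}\\[10pt]
\text{an edge ending in a loop}&1+\dfrac{2t^3}{1-t}&\mathsf a=\dfrac{2t^3}{1-t+2t^3}\\[10pt]
\text{three edges to a second vertex}&1+\dfrac{6t^2}{1-4t^2}&\mathsf b=\dfrac{6t^2}{1+2t^2}
\end{array}
\]
For $0<t\leq1/2$ these weights are increasing and satisfy
\begin{equation}\label{eq:weights}
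\ell_3\leq\mathsf a<\ell_2,\qquad 2\ell_2\leq\mathsf b\leq\ell_1+\mathsf a .
\end{equation}
The first three inequalities reduce to $t^3\leq t$, $1-2t+t^3>0$ and $t^2\leq1$. The last follows from the identity
\[
\ell_1+\mathsf a-\mathsf b=\frac{2t(1-t)(1-2t)^2}{(1+2t^2)(1-t+2t^3)} .
\]
Clearing denominators shows that $(k-1)\ell_1+\mathsf a=1$ at $t=1/\mu$, and that $(k-1)\ell_1+\ell_2=1$ at $t=1/\lambda$. Since $\ell_1,\ell_2$ increase on $(0,1)$, \eqref{eq:weights} gives $\mu<\lambda$. The radius of convergence of a rational series with non-negative coefficients is its least positive pole, so $\gr(V)=\mu$.

Now let $\Gamma$ be thin. Collapsing the components of a subforest to points maps the reduced paths between two given vertices injectively to reduced paths that are no longer. So for $t<1$ it can only increase $P_{a,b}(t)$. Also, in a fixed connected graph, the finiteness of $P_{a,b}(t)$ does not depend on $a$ and $b$. It therefore suffices to collapse $\Gamma$ to one of finitely many graphs whose series converge for $t<1/\mu$. First collapse the hanging trees, so that $\Gamma$ has no leaves.

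\medskip
\noindent\textbf{Case 1: the rank is less than $k$.} Collapse a spanning tree. The resulting rose has $O((2k-3)^n)$ reduced paths of length $n$.

\medskip
\noindent\textbf{Case 2: the rank is $k$ and there is one branch vertex.} Then $\Gamma$ is a wedge of $k$ cycles. As it is thin, it collapses to a wedge with cycle lengths $(3,1,\ldots,1)$ or $(2,2,1,\ldots,1)$. By \eqref{eq:weights} the total weight is at most $(k-1)\ell_1+\mathsf a$, which is less than $1$ for $t<1/\mu$.

\medskip
\noindent\textbf{Case 3: the rank is $k$ and there are at least two branch vertices.} Choose a spanning tree and an edge separating two branch vertices in that tree, and collapse the rest of the tree. A subtree becomes a vertex of degree $2+\sum(\deg-2)$, summed over its vertices. So we obtain two vertices whose degrees are at least $3$ and add up to $2k+2$. If both are at most $2k-2$, there are $O((2k-3)^n)$ reduced paths of length $n$. Otherwise the degrees are $2k-1$ and $3$. The graph is then a wedge of $k-1$ loops and an edge ending in a loop, or of $k-2$ loops and a triple edge. By \eqref{eq:weights} the total weight is again at most $(k-1)\ell_1+\mathsf a$. \qed

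\subsection{Tame words}

Puder and Wu proved that primitive cyclic words have growth rate $2k-3$ \cite[Thm~1.3]{PW14}. We need the same upper bound for their subwords. To get it we stop a folding sequence before it reaches the rose, as Heusener and Weidmann do in their proof of Whitehead's cut-vertex lemma \cite{HW19}, but many steps earlier.

\begin{lem}\label{lem:tame}
The set of tame words has growth rate at most $2k-3$.
\end{lem}

\begin{proof}
Fix $0<t<1/(2k-3)$ and put $C_0=\sum_{g\in F_{k-1}}t^{|g|}<\infty$. Collapsing a spanning tree shows that $P_{a,b}(t)\leq C_0$ in every connected graph of rank less than $k$. Choose $n$ with $2C_0t^{n/3k}<1$. Let $\mathcal Z$ be the finite set of connected labelled graphs without leaves that either have rank less than $k$ and at most $n$ vertices, or have rank $k$ and exactly $n$ vertices.

Every tame word is read in a member of $\mathcal Z$. To see this, let $p$ be cyclically reduced and primitive. If $|p|\leq n$, use the cycle labelled $p$. Otherwise extend $p$ to a basis and form the wedge of $k$ cycles spelling this basis. It folds to $R$ through graphs of rank at most $k$. In each of these graphs, the image of the cycle $p$ is connected, reads all powers of $p$, and has no leaves because $p$ is cyclically reduced. A fold identifies at most two vertices. So the number of vertices of the image falls from $|p|$ to $1$ in steps of at most one, and at some stage it equals $n$.

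It remains to show that the path series converge at $t$ in each $Z\in\mathcal Z$ of rank $k$. Such a graph has at most $3k-3$ maximal arcs, so one of them, $\alpha$, has length at least $n/3k$. Deleting the interior of $\alpha$ leaves components of rank less than $k$; if $\alpha$ separates, this is because both sides have positive rank. A reduced closed path at an endpoint of $\alpha$ has the form $q_0\alpha^{\pm1}q_1\cdots\alpha^{\pm1}q_j$. Once the signs are chosen, each $q_i$ is a reduced path with prescribed endpoints in one of these components. So the series of such paths is at most $\sum_{j\geq0}(2t^{|\alpha|})^jC_0^{j+1}<\infty$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:rare}}

Fix $\varepsilon,\delta>0$. Below, $C$ denotes constants depending only on $k,\varepsilon,\delta$. Let $w\in E_N$, and let $\Gamma$ be a thin graph as in the definition of $E$.

Cover $\Gamma$ by at most $B$ paths labelled by bricks. Mark their endpoints and all vertices of degree different from $2$. Every leaf is an endpoint of a covering path, so there are at most $2B$ leaves and at most $2B+2k-2$ branch vertices. The marked vertices therefore cut $\Gamma$ into at most $B'=4B+3k$ arcs. Each arc is a subpath of a covering path or of its reverse, so its label is a brick.

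Call an arc \emph{short} if its length is at most $\delta N$, and \emph{long} otherwise. Let $\Gamma_0$ be the union of the short arcs. As $w$ ranges over $E_N$, the number of labelled graphs $\Gamma_0$ that arise is at most
\[
C(2k)^{B'\delta N}.
\]
The blocks of $w$ that are read in $\Gamma$ make at most $1/\delta$ complete traversals of long arcs in total, and at most $2B$ partial ones. Each such traversal spells a brick. So a cyclically reduced representative of $w$ can be cut into at most $C$ intervals, each of one of three types:
\begin{enumerate}
\item[(i)] the label of a reduced path in $\Gamma_0$;
\item[(ii)] a tame word;
\item[(iii)] a piece.
\end{enumerate}
Record the positions and types of the intervals, and the endpoints in $\Gamma_0$ of the paths of type (i). For each interval of type (iii), record the position and direction of a different occurrence of the same word in the cycle $w$. There are at most $CN^C$ possibilities for these data. Fix them together with $\Gamma_0$, and let $n$ be the total length of the intervals of type (iii).

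Since $\Gamma_0$ is a subgraph of a thin graph, Proposition \ref{prop:thin} gives at most $C(\mu+\varepsilon)^l$ choices for an interval of type (i) and length $l$. Lemma \ref{lem:tame} gives at most $C(2k-3+\varepsilon)^l$ choices for one of type (ii). Altogether there are at most $C(\mu+\varepsilon)^{N-n}$ ways to fill the intervals of these two types.

The recorded occurrences match each position of type (iii) with a position of $w$ that carries the same letter or its inverse, with known sign. No position is matched with itself. Indeed, the two occurrences would then coincide if they had the same direction, and a letter would equal its inverse if they had opposite directions. Consider the equivalence relation generated by these matchings. One letter determines all the letters in its class, so the classes meeting an interval of type (i) or (ii) are already known. Every other class consists of at least two positions of type (iii), so there are at most $n/2$ of them. Fill in the word from left to right. As $w$ is reduced, the first position of an unknown class allows at most $2k-1$ letters, or $2k$ if it is the first position of the word. This gives at most $2(2k-1)^{n/2}$ completions.

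Since $\sqrt{2k-1}<\mu$, we obtain
\[
|E_N|\leq CN^C(2k)^{B'\delta N}(\mu+\varepsilon)^N .
\]
The number $B'$ depends only on $k$, so letting $\varepsilon,\delta\to0$ gives $\gr(E)\leq\mu$. For $w\in E^0$ no graph is needed and there are no intervals of type (i). The same count then gives $|E^0_N|\leq CN^C(\rho+\varepsilon)^N$. \qed

\section{Open Questions}\label{sec:open}

Our arguments leave the following problems unresolved.

\begin{ques}
Theorem \ref{thm:out} gives only an exponential growth rate. Is there an asymptotic formula? Is a typical cyclic word with non-trivial stabilizer in $\Out(F)$ conjugate into $V$, after the generators are permuted and inverted?
\end{ques}

\begin{ques}
For a random presentation with $k$ generators and $q\geq2$ relators of length $N$, what is the asymptotic probability that the group has more than one Nielsen class of generating $k$-tuples?
\end{ques}

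\begin{ques}
What is the growth rate of the cyclic words $w$ for which $G_w$ has at least three, or infinitely many, pairwise inequivalent relators?
\end{ques}

\begin{ques}
What is the growth rate of the cyclic words $w$ for which $G_w$ splits over a cyclic subgroup? The words in $H_i$ suggest that it is $\lambda$.
\end{ques}

\end{document}
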